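# Last iterates on tame monotone problems converge faster than 1/k

Claude

*Autonomous unpublished manuscript*

## Abstract

The last-iterate residual of the proximal point, Douglas–Rachford, ADMM, PDHG, extragradient and optimistic gradient methods has worst-case order $k^{-1/2}$. We prove that on every fixed, solvable, finite-dimensional problem definable in an o-minimal structure, the residuals are summable and are $o(1/k)$. For semialgebraic problems, including every semidefinite program with a KKT point, they are $O(k^{-1-\delta})$ for some $\delta>0$. No constraint qualification or strict complementarity is needed.

The underlying result is a Łojasiewicz–Kurdyka finite-length theorem for monotone operators that need not have a potential. It also doubles the Borwein–Li–Tam exponent under a Hölder error bound, and the doubled exponent is optimal. Without definability these conclusions fail in the plane.

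## 1. Problem and results

### 1.1 What was known

The methods above solve an inclusion $0\in A(x)$, where $A$ is *monotone*: $\langle x-y,u-p\rangle\ge0$ whenever $u\in A(x)$ and $p\in A(y)$.

**Upper bounds.** The last-iterate residual is $o(k^{-1/2})$ for averaged iterations (Davis and Yin [9]). It is $O(k^{-1/2})$ for extragradient and optimistic gradient [7, 13, 14], with little-$o$ refinements for extragradient (see [19]). General rates of order $1/k$ have been obtained by changing the algorithm, through anchoring or momentum [6, 20].

**Lower bounds.** The exponent $1/2$ is optimal in the worst case. Golowich, Pattathil, Daskalakis and Ozdaglar [13] proved this for extragradient, and Chen, Sun, Yuan, Zhang and Zhao [8] proved it for ADMM. Both choose a new instance for each horizon $k$, and [8] points out that its result does not concern a single fixed instance. The fixed slow instances of [9] are infinite-dimensional.

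**Fixed instances.** For semidefinite and related conic programs, ADMM and PDHG converge linearly near a strictly complementary solution (see [10, 15]). Without such a condition, the best general result I know is due to Borwein, Li and Tam [5]; see also [17]. For an averaged map $T$, they combine Fejér monotonicity with an error bound
$$\operatorname{dist}(x,\operatorname{Fix}T)\le C|x-Tx|^\gamma,\qquad 0<\gamma<1,$$
which holds on bounded sets when $T$ is semialgebraic. They obtain $|x_k-\bar x|=O(k^{-\gamma/(2(1-\gamma))})$. This gives residuals $O(k^{-1/(2(1-\gamma))})$. That bound is summable only for $\gamma>1/2$, and its exponent tends to $1/2$ as $\gamma\to0$.

**Finite length.** Bounded trajectories of tame *descent* methods have finite length, by the theory of Łojasiewicz and Kurdyka [1, 2, 16]. Certain convex descent methods have finite length because they are self-contracted [3]. These arguments do not cover monotone dynamics, whose orbits can rotate.

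These results leave the following question open.

> On a fixed finite-dimensional problem, such as a degenerate semidefinite program or a polynomial convex–concave game, can the last-iterate residual be slower than $1/k$? Can the orbit have infinite length?

We show that the answer is no for all tame problems, and yes in general.

### 1.2 New results

"Definable" refers to a fixed o-minimal expansion of the real field [11]. Semialgebraic data are definable. So, in a suitable structure, are data built with $\exp$, $\log$ and real powers.

A sequence $(x_k)$ is a **proximal sequence** for $A$ if there are $u_k\in A(x_k)$, vectors $e_k$ and a constant $\kappa\geq 0$ such that, for all $k\ge0$,
$$x_{k+1}=x_k-u_{k+1}+e_{k+1},\qquad \sum_{l>k}|e_l|^2\le\kappa\,(|u_k|^2+|e_k|^2).\tag{1}$$

**Theorem 1.** *Let $A:\mathbb R^n\rightrightarrows\mathbb R^n$ be monotone with closed definable graph $G$, and let $Z=A^{-1}(0)$. Let $(x_k)$ be a bounded proximal sequence.*

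1. *The sequence converges to some $\bar x\in Z$. The numbers $|u_k|+|x_{k+1}-x_k|$ are summable and are $o(1/k)$.*
2. *Suppose that $0<\gamma<1$ and*
$$\operatorname{dist}(x,Z)\le C|u|^\gamma\quad\text{for all }(x,u)\in G\text{ near }(\bar x,0).\tag{EB}$$
*Then*
$$|u_k|+|x_{k+1}-x_k|=O\big(k^{-1/(1-\gamma)}\big),\qquad |x_k-\bar x|=O\big(k^{-\gamma/(1-\gamma)}\big).$$
3. *If $G$ is semialgebraic, then $|u_k|+|x_{k+1}-x_k|=O(k^{-1-\delta})$ for some $\delta>0$.*

**Corollary 2.** *In each finite-dimensional setting below, with definable data, the stated residual is summable and is $o(1/k)$. With semialgebraic data it is $O(k^{-1-\delta})$ for some $\delta>0$.*

**(a) Averaged iterations.** *Here $x_{k+1}=Tx_k$, where $T$ is averaged and has a fixed point. The residual is $|x_k-Tx_k|$.*

**(b) Extragradient and optimistic gradient.** *Let $F$ be monotone and $L$-Lipschitz, let $g$ be closed, proper and convex, and suppose $F+\partial g$ has a zero. Iterate*
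$$y_k=\operatorname{prox}_{\eta g}(x_k-\eta h_k),\qquad x_{k+1}=\operatorname{prox}_{\eta g}(x_k-\eta F(y_k)),$$
*with either $h_k=F(x_k)$ and $0<\eta L<1$, or $h_k=F(y_{k-1})$ and $0<\eta L<\sqrt2-1$. The residual is $\operatorname{dist}(0,F(x_k)+\partial g(x_k))$.*

**(c) ADMM.** *Apply two-block ADMM, with fixed penalty and unit dual step, to $\min\{f(y)+g(z):B_1y+B_2z=b\}$. Assume that $f,g$ are closed, proper and convex, that a KKT point exists, and that the subproblems have solutions. The residual is the KKT residual of the last iterate.*

Part (a) covers the proximal point, forward–backward, Douglas–Rachford and cyclic projection methods, and PDHG in its natural inner product, whenever their constant parameters make the map averaged.

**Theorem 3 (sharpness).**

1. *Both exponents in Theorem 1(2) are attained, for every $\gamma\in(0,1)$.*
2. *For any positive sequence $\delta_k\to0$ there is a convex–concave $f:\mathbb R\times\mathbb R\to\mathbb R$ with Lipschitz gradient and unique saddle point $0$ that has the following property. For $A=(\partial_1f,-\partial_2f)$, every nonzero orbit $z_{k+1}=(I+A)^{-1}z_k$ satisfies $\limsup\sqrt k\,|Az_k|/\delta_k=\infty$. In particular, orbits can have infinite length.*
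3. *For every $\gamma\in(0,1)$ there is a convex–concave $f$ with Lipschitz gradient and unique saddle point $0$ for which (EB) holds, but every nonzero orbit has $\limsup k^{\gamma/(2(1-\gamma))}|z_k|>0$.*

Thus the exponent of [5] is optimal if one assumes only the error bound, and definability exactly doubles it. Our constants depend on the instance and the orbit, and we do not estimate them. The lower bounds of [8, 13] rule out constants that are uniform over instances.

### 1.3 Method

We follow the scheme of [5]: a Fejér inequality bounds the total dissipation from above, and tameness bounds the dissipation at each step from below. We apply this scheme to *triples of points of the orbit*.

An orbit that keeps its speed for a long time stays in a comparatively small ball, so it must rotate. Rotation with little dissipation is detected by triples that we call vortices. Monotonicity limits how close two vortices of different frequencies can be. Definability arranges the extremal vortices along curves of finite length on which the frequency varies. Together these facts bound the length of the orbit.

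The use of extremal definable curves comes from the talweg method [4, 16]. Viewing extragradient methods as inexact proximal methods is standard [18].

## 2. Energy and Fejér estimates

Sections 2–6 assume the hypotheses of Theorem 1. Put
$$s_k=x_k-x_{k+1}=u_{k+1}-e_{k+1},\qquad v_k=2\Big(|u_k|^2+\sum_{l>k}|e_l|^2\Big)^{1/2}.$$
Monotonicity gives
$$0\le2\langle u_k-u_{k+1},s_k\rangle=|u_k|^2-|s_k-u_k|^2-|u_{k+1}|^2+|e_{k+1}|^2 .$$
Hence
$$v_{k+1}^2+4|s_k-u_k|^2\le v_k^2.\tag2$$
Also $s_{k+1}-s_k=(s_{k+1}-u_{k+1})+e_{k+1}$. So if $v_0\le v$, then
$$\begin{gathered}|u_k|\le v/2,\qquad |s_k|\le v,\\ \sum_{k\ge1}|e_k|^2\le \frac{v^2}4,\qquad \sum_{k\ge0}|s_k-u_k|^2\le\frac{v^2}4,\qquad\sum_{k\ge0}|s_{k+1}-s_k|^2\le v^2.\end{gathered}\tag3$$

In particular $s_{k+1}-s_k\to0$. For each fixed $m$ this gives $m\limsup|s_k|=\limsup|x_k-x_{k+m}|$, which is bounded independently of $m$. Thus $s_k\to0$, $u_k\to0$ and $v_k\downarrow0$.

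For $(y,p)\in G$, monotonicity gives $|x_{k+1}-y|\le|x_{k+1}-y+u_{k+1}-p|$. By (1),
$$|x_{k+1}-y|\le|x_k-y|+|p|+|e_{k+1}|.\tag4$$

We also compare the orbit with its own time shift. If $v_0\le v$, then for all integers $j\ge0$ and $N\ge1$,
$$\sum_{k=1}^N\langle x_{k+j}-x_k,\,u_{k+j}-u_k\rangle\le v^2\big(j^2/2+j\sqrt N\big).\tag5$$
To see this, put $d_k=x_{k+j}-x_k$. Then $|d_k|\le jv$ and $u_{k+j}-u_k=d_{k-1}-d_k+e_{k+j}-e_k$. So the $k$-th term of (5) is at most
$$\tfrac12(|d_{k-1}|^2-|d_k|^2)+jv(|e_{k+j}|+|e_k|).$$
Now sum, using (3) and Cauchy–Schwarz. Note that every term in (5) is nonnegative.

A number is *dyadic* if it lies in $2^{\mathbb Z}$. For dyadic $v$, let
$$N_v=\#\{k:\ v/2<v_k\le v\}.$$
These indices form a finite interval. Our aim is to bound $vN_v$.

Fix a rational $\theta\in(0,1/4)$, and set
$$\mu=\frac1{16\sqrt{1+\kappa}},\qquad\varepsilon=\frac{\mu^2}{100(n+1)^2},\qquad\zeta=\frac{\theta\varepsilon}{100}.$$
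Fix a closed ball $K$ containing all the $x_k$, and let $G_K=G\cap(K\times\mathbb R^n)$.

## 3. Vortices

A **triangle of size $(\rho,v)$**, where $\rho,v>0$, is a triple of points
$$(c+\rho\xi_i,\ v\eta_i)\in G_K\quad(i\in\mathbb Z/3),\qquad\xi_0=0,\quad|\xi_i|\le1,\quad|\eta_i|\le1.$$
The points need not be distinct. The *base* of the triangle is $c$, and its *shape* is $\sigma=(\xi_i,\eta_i)_i\in\mathbb R^{6n}$. Define
$$Q=\sum_i\langle\xi_i-\xi_{i+1},\eta_i-\eta_{i+1}\rangle,\qquad\Theta=\langle\eta_1-\eta_0,\xi_2\rangle.$$
Each of the three terms of $Q$ is nonnegative.

The triangle is a **vortex** if $|\Theta|\ge\varepsilon$ and $Q\le\zeta^2$. Its **range** is $\rho/Q\in(0,\infty]$. For a weakly damped rotation of radius $\rho$ and speed $v$, the range is roughly the distance travelled before the rotation dies out.

A vortex has $|\xi_2|\ge\varepsilon/2$. Consequently
$$|\sigma|\ge\varepsilon/2,\qquad\rho\le2\operatorname{diam}K/\varepsilon.\tag6$$

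**Lemma 4.** *Consider a vortex of size $(\rho,v)$, base $c$ and shape $\sigma$, and let $0\le\lambda<\infty$. Suppose that for every $h\in(0,\zeta]$ there is a triangle of size $((1+\alpha)\rho,(1+\beta)v)$, base $c'$ and shape $\sigma'$, with*
$$|\alpha|,|\beta|\le h,\qquad|\alpha-\beta|\ge\theta h,\qquad|\sigma'-\sigma|\le\zeta h,\qquad|c'-c|\le\lambda h.$$
*Then the range of the vortex is at most $\lambda/\zeta^2$.*

*Proof.* Let $\Gamma_\pm=\sum_i\langle\eta_i,\xi_i-\xi_{i\pm1}\rangle$, and let $q=\langle\xi_1-\xi_2,\eta_1-\eta_2\rangle\in[0,Q]$. Direct expansion gives
$$\Gamma_-=q+\Theta,\qquad\Gamma_+=Q-q-\Theta,\qquad\sum_i\langle\xi_i,\eta_i-\eta_{i\pm1}\rangle=\Gamma_\mp.\tag7$$

Write $(y_i,p_i)$ and $(y_i',p_i')$ for the points of the two triangles. Then
$$y_i'-y_i=c'-c+\rho(\alpha\xi_i+a_i),\qquad p_i'-p_i=v(\beta\eta_i+b_i),$$
where $|a_i|,|b_i|\le2\zeta h\le h$. For either sign, monotonicity gives
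$$\begin{aligned}0&\le\sum_i\langle y_i'-y_{i\pm1},\,p_i'-p_{i\pm1}\rangle\\&=\rho vQ+\sum_i\langle y_i'-y_i,\,p_i-p_{i\pm1}\rangle+\sum_i\langle y_i-y_{i\pm1},\,p_i'-p_i\rangle+\sum_i\langle y_i'-y_i,\,p_i'-p_i\rangle.\end{aligned}$$
The translation $c'-c$ cancels from the first sum on the second line, because $\sum_i(p_i-p_{i\pm1})=0$. The last sum is at most $3(\lambda h+2\rho h)\cdot2vh$. Dividing by $\rho v$ yields
$$0\le Q+\alpha\Gamma_\mp+\beta\Gamma_\pm+24\zeta h+12h^2+6h^2\lambda/\rho.$$

By (7), $\alpha\Gamma_\mp+\beta\Gamma_\pm\le\pm(\alpha-\beta)\Theta+hQ$. Choose the sign that makes $\pm(\alpha-\beta)\Theta$ negative. Since $|\alpha-\beta||\Theta|\ge100\zeta h$ and $h\le\zeta$, we get
$$64\zeta h\le2Q+6h^2\lambda/\rho\qquad(0<h\le\zeta).$$
Taking $h$ small shows that $Q>0$. Taking $h=Q/\zeta\le\zeta$ then gives $62\rho/Q\le6\lambda/\zeta^2$. ∎

## 4. Consequences of definability

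We use three standard facts [11].

- Sets described by first-order formulas in definable data are definable.
- A definable family of nonempty sets has a definable selection.
- For a definable family of functions of one real variable, there is a uniform bound on the number of cut points needed so that, between cut points, each function is $C^1$ with a monotone derivative of constant sign. In particular, definable functions have one-sided limits in $[-\infty,\infty]$.

For a map $f$ of one variable, write $[f]_t=t\cdot\operatorname{Lip}(f|_{[t,2t]})$.

**Lemma 5.** *Let $f_p:(0,\infty)\to\mathbb R^m$ be a definable family of bounded maps. There is $M$ such that each $p$ has a set $E_p$ of at most $M$ dyadic numbers with*
$$[f_p]_t\le M\operatorname{diam}f_p([t/2,4t])\quad\text{for dyadic }t\notin E_p,$$
$$\sum_{\text{dyadic }t\notin E_p}[f_p]_t\le M\operatorname{diam}f_p((0,\infty)).$$

*Proof.* Take cut points as above for all coordinates of $f_p$. Let $E_p$ consist of the dyadic $t$ for which $[t/2,4t]$ contains a cut point. Each cut point accounts for at most four such $t$.

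Let $t\notin E_p$, let $s\in[t,2t]$, and let $\phi$ be a coordinate of $f_p$. Then $|\phi'|\ge|\phi'(s)|$ on $[t/2,t]$ or on $[2t,4t]$. Hence $t|\phi'(s)|\le2|\phi(4t)-\phi(t/2)|$, which gives the first bound.

Within one interval between cut points, $\phi$ is monotone. So the differences $|\phi(4t)-\phi(t/2)|$ sum to at most three times its oscillation. This gives the second bound. ∎

Now fix a definable family $(K_v)_{v>0}$ of compact subsets of $K$, nondecreasing in $v$, such that for all small $v>0$,
$$v_k\le v\ \Longrightarrow\ x_k\in K_v.\tag8$$
For Theorem 1(1) we will take $K_v=K$.

Call a nonnegative function $\psi$ **controlled** if, over all sufficiently small dyadic $v$,
$$\sum_v\psi(v)<\infty\qquad\text{and}\qquad\psi(v)=O(\operatorname{diam}K_{4v}).$$

Let $\ell(v)$ be the largest range of a vortex that has base in $K_v$ and size $(\rho,v)$ with $\rho\ge v^{1-2\theta}$. Put $\ell(v)=0$ if there is none. These vortices form a compact set by (6), so $Q/\rho$ attains its minimum.

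Let $S_v=\{x:(x,u)\in G_K\text{ for some }|u|\le v\}$. This set is compact and nonempty. For dyadic $\nu<1$ and small $v$, put
$$g_\nu(v)=\max\{\operatorname{dist}(x,S_{\nu v}):x\in S_v\cap K_v\}.$$

**Lemma 6.** *The functions $g_\nu$ and $\ell$ are controlled.*

*Proof.* Select a maximizer $y(v)$ for $g_\nu(v)$ definably. Since $y(\nu v)\in S_{\nu v}\cap K_v$,
$$g_\nu(v)\le|y(v)-y(\nu v)|\le\operatorname{diam}K_v.$$
The coordinates of $y$ are bounded and monotone near $0$, so the dyadic sum converges.

By o-minimality, either $\ell(v)=0$ for all small $v$, or the vortices defining $\ell(v)$ exist for all small $v$. In the second case, select a maximizing vortex $(\rho(v),c(v),\sigma(v))$ definably.

The definable function $v\rho'(v)/\rho(v)$ has a limit as $v\downarrow0$. By l'Hôpital's rule, $\log\rho(v)/\log v$ has the same limit. Since $v^{1-2\theta}\le\rho(v)\le2\operatorname{diam}K/\varepsilon$, this limit lies in $[0,1-2\theta]$. So $|v\rho'(v)/\rho(v)|\le1-\theta$ near $0$.

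For small $v$ and $0<h\le\zeta$, write $\rho((1+h)v)=(1+\alpha)\rho(v)$. Integrating the last bound gives
$$(1+h)^{-(1-\theta)}\le1+\alpha\le(1+h)^{1-\theta},$$
and hence $|\alpha|\le(1-\theta)h$.

Apply Lemma 5 to $c$ and to $\sigma$, extended by constants away from $0$. It shows that $[\sigma]_v\le\zeta$ for all small dyadic $v$. So Lemma 4 applies, with the vortex at $(1+h)v$ as the second triangle, $\beta=h$ and $\lambda=[c]_v$. It gives $\ell(v)\le\zeta^{-2}[c]_v$. The right side is controlled by Lemma 5. ∎

At a given speed, the orbit might rotate at many different radii. The next lemma bounds their total contribution.

**Lemma 7.** *There is a constant $M_1$ with the following property. Let $B$ be a closed ball of radius $D$, and let $v>0$. Let $\Lambda(\rho)$ be the largest range of a vortex of size $(\rho,v)$ with base in $B\cap K_v$, or $0$ if there is none. Then*
$$\sum_{\text{dyadic }\rho\ge v^{1-2\theta}}\Lambda(\rho)\le M_1(D+\ell(v)).$$

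*Proof.* Select a maximizing vortex $(c(\rho),\sigma(\rho))$, definably in $(B,v,\rho)$. When there is none, let $c(\rho)$ be the centre of $B$ and let $\sigma(\rho)=0$.

Apply Lemma 5 to these two families. Discard the exceptional dyadic $\rho$, and also those with $[\sigma]_\rho>\zeta$. Shapes lie in a fixed bounded set, so the number of discarded values is bounded independently of $B$ and $v$. Each contributes at most $\ell(v)$ to the sum.

Consider a remaining $\rho$ with $\Lambda(\rho)>0$. For $0<h\le\zeta$ we have $|\sigma((1+h)\rho)-\sigma(\rho)|\le\zeta h<\varepsilon/2$. By (6), $\sigma((1+h)\rho)\ne0$, so the selection at $(1+h)\rho$ is a vortex. Lemma 4 with $\alpha=h$ and $\beta=0$ gives $\Lambda(\rho)\le\zeta^{-2}[c]_\rho$. By Lemma 5, these terms sum to at most a constant times $D$. ∎

## 5. The time spent at one speed

**Proposition 8.** *There are a dyadic $\nu<1$ and a constant $C$ such that, for all small dyadic $v$,*
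$$vN_v\le C\big(\ell(v)+g_\nu(v)+v^{1-4\theta}\big).$$

*Proof.* We choose three constants in this order: a small $\omega\in(0,1/16]$, a small dyadic $\nu$, and a large $C$. Each depends only on $\mu,\varepsilon,\zeta,M_1$ and the constants chosen before it.

Suppose the inequality fails at a dyadic $v\le1$ for which (8) holds. Write $N=N_v$. Then
$$N>Cv^{-4\theta}\ge C,\qquad\ell(v)+g_\nu(v)<Nv/C.$$
Shift indices so that $v/2<v_k\le v$ for $0\le k<N$. Then (3) and (5) apply.

**Step 1: the orbit stays in a small ball.** There is $(y,p)\in G_K$ with $|p|\le\nu v$ and $|x_0-y|\le g_\nu(v)$. By (3) and (4), the points $x_0,\dots,x_N$ lie in the ball $B$ with centre $y$ and radius
$$D=g_\nu(v)+\nu Nv+\sqrt N\,v.$$
For large $C$ we have $D+\ell(v)\le2\nu Nv$.

Let $\mathcal T$ be the set of dyadic numbers in $[\omega\sqrt N,2\omega N]$. If $C\ge\omega^{-2}$, each $\tau\in\mathcal T$ is an integer and satisfies $\tau v\ge v^{1-2\theta}$. So Lemma 7 gives
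$$\sum_{\tau\in\mathcal T}\Lambda(\tau v)\le2M_1\nu Nv.\tag9$$

**Step 2: few triples of the orbit have large $\Theta$.** Let $\mathcal I=\mathbb Z\cap[N/4,3N/4]$. Take $k\in\mathcal I$, $\tau\in\mathcal T$ and integers $|i|,|j|\le\tau$. The pairs $(x_l,u_l)$ with $l=k,\,k+i,\,k+j$ form a triangle of size $(\tau v,v)$ with base in $B\cap K_v$. For this triangle,
$$\Theta=\Theta_\tau(k,i,j)=\frac{\langle u_{k+i}-u_k,\ x_{k+j}-x_k\rangle}{\tau v^2}.$$

Fix $\tau,i,j$. The three indices lie in $[1,N-1]$ and differ by at most $2\tau$. Applying (5) to the three sides gives
$$\sum_{k\in\mathcal I}Q\le6(\tau+\sqrt N).$$
If $|\Theta|\ge\varepsilon$, then either $Q>\zeta^2$, or the triangle is a vortex and $Q\ge\tau v/\Lambda(\tau v)$. Also $\tau+\sqrt N\le2\tau/\omega$. So the number of $k\in\mathcal I$ with $|\Theta_\tau(k,i,j)|\ge\varepsilon$ is at most
$$n_\tau:=6\zeta^{-2}(\tau+\sqrt N)+\frac{12\Lambda(\tau v)}{\omega v}.$$
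By (9),
$$\sum_{\tau\in\mathcal T}n_\tau\le6\zeta^{-2}\big(4\omega N+\sqrt N\log_2N\big)+\frac{24M_1\nu}{\omega}N.\tag{10}$$

For $k\in\mathcal I$ and $|i|\le\tau$, call $(k,i)$ **$\tau$-bad** if $|\Theta_\tau(k,i,j)|\ge2\varepsilon$ for some $|j|\le\tau$.

Changing $j$ by one changes $\Theta_\tau$ by at most $1/\tau$. So after rounding such a $j$ toward zero to a multiple of $\lceil\varepsilon\tau\rceil$, we still have $|\Theta_\tau|\ge\varepsilon$. There are at most $3/\varepsilon$ such multiples in $[-\tau,\tau]$, and at most $3\tau$ values of $i$. Hence there are at most $9\tau n_\tau/\varepsilon$ pairs that are $\tau$-bad.

**Step 3: choice of a starting time.** Put $m_0=\lceil\omega\sqrt N\rceil$ and $m_1=\lfloor\omega N\rfloor$. For large $C$ we have $\varepsilon^{-2}\le m_0\le m_1$. For $k\in\mathcal I$, define
$$b(k)=\sum_{\tau\in\mathcal T}\frac{\#\{i:(k,i)\text{ is }\tau\text{-bad}\}}\tau+\frac{m_0|s_{k+1}-s_k|}v+\mathbf 1_{\{|s_k|<2\mu v\}}.$$

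Since $v_k>v/2$, condition (1) gives $|u_k|+|e_k|>4\mu v$. So $|s_k|<2\mu v$ forces $|e_k|>\mu v$ or $|s_k-u_k|>\mu v$. By (3), this happens for at most $\mu^{-2}$ indices in $\mathcal I$. Using (3) again for the middle term, we get
$$\sum_{k\in\mathcal I}b(k)\le\frac9\varepsilon\sum_{\tau\in\mathcal T}n_\tau+2\omega N+\mu^{-2}\le\frac{\varepsilon N}8.$$
The last inequality follows from (10) by taking $\omega$ small, then $\nu$ small, then $C$ large.

It follows that some integer $a\in[N/4,N/2]$ satisfies
$$\sum_{k=a}^{a+m-1}b(k)\le\varepsilon m\qquad\text{for all }1\le m\le m_1.\tag{11}$$
Otherwise, start at $\lceil N/4\rceil$ and concatenate intervals that violate (11). This produces disjoint subintervals of $\mathcal I$ covering $\mathbb Z\cap[N/4,N/2]$, and the sum of $b$ over them exceeds $\varepsilon N/8$.

**Step 4: inner products of mean velocities.** Define
$$w_m=\frac1{mv}\sum_{k=a}^{a+m-1}s_k=\frac{x_a-x_{a+m}}{mv},\qquad\tilde w_m=\frac1{mv}\sum_{k=a}^{a+m-1}u_k.$$
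By (3), $|w_m|\le1$ and $|w_m-\tilde w_m|\le1/(2\sqrt m)$.

Let $m_0\le m'\le m\le m_1$, and choose $\tau\in\mathcal T$ with $m\le\tau<2m$. For $k,l\in[a,a+m)$,
$$\frac{\langle u_l-u_k,w_m\rangle}v=\frac\tau m\big(\Theta_\tau(k,l-k,a-k)-\Theta_\tau(k,l-k,a+m-k)\big).$$
The absolute value of this quantity is always at most $1$. It is at most $8\varepsilon$ unless $(k,l-k)$ is $\tau$-bad. So its average over $l\in[a,a+m)$ has absolute value at most $8\varepsilon+2b(k)$.

Now average over $k\in[a,a+m')$ and use (11). This gives $|\langle\tilde w_m-\tilde w_{m'},w_m\rangle|\le10\varepsilon$. Since $m_0\ge\varepsilon^{-2}$,
$$\big|\langle w_{m'},w_m\rangle-|w_m|^2\big|\le11\varepsilon\qquad(m_0\le m'\le m\le m_1).\tag{12}$$

**Step 5: contradiction with the dimension.** By (11) with $m=1$, we have $|s_a|\ge2\mu v$. By (11) with $m=m_0$, we have $|s_k-s_a|\le\varepsilon v$ for $a\le k<a+m_0$. Hence $|w_{m_0}|\ge\mu$.

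On the other hand, for small $\nu$, Step 1 gives
$$|w_{m_1}|\le\frac{2D}{m_1v}\le\frac{8\nu}\omega\le\frac\mu2.$$
Also $|w_{m+1}-w_m|\le2/(m+1)$. So for $m\ge m_0$, consecutive values of $|w_m|^2$ differ by at most $\varepsilon$.

Put $\Delta=\mu^2/(2(n+1))=50(n+1)\varepsilon$, and let $t_j=\mu^2-j\Delta$ for $0\le j\le n+1$. Let $z_j=w_m$ for the first $m\ge m_0$ with $|w_m|^2\le t_j$. These indices are at most $m_1$ and are nondecreasing in $j$. Moreover $\big||z_j|^2-t_j\big|\le\varepsilon$. By (12),
$$|\langle z_i,z_j\rangle-t_{\max(i,j)}|\le12\varepsilon.$$

Consider the Gram matrix of the $n+1$ vectors $z_j-z_{j+1}$, $0\le j\le n$. It differs from $\Delta I$ by at most $48\varepsilon$ in each entry. Since $48(n+1)\varepsilon<\Delta$, it is nonsingular. This is impossible for $n+1$ vectors in $\mathbb R^n$. ∎

## 6. Proof of Theorem 1

**Part 1.** Take $K_v=K$ and $\theta=1/8$. Proposition 8 and Lemma 6 give
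$$\sum_kv_k\le\sum_{v\text{ dyadic}}vN_v<\infty.$$
Since $v_k$ is nonincreasing, $v_k=o(1/k)$. Now $|u_k|+|s_k|\le2v_k$, so $(x_k)$ has finite length and converges. Its limit lies in $Z$ because $G$ is closed.

**Part 2.** For a small fixed $r>0$, let
$$\phi(v)=\sup\{\operatorname{dist}(x,Z):(x,u)\in G,\ |x-\bar x|\le r,\ |u|\le v\}.$$
This function is definable and nondecreasing, and $\phi(v)=O(v^\gamma)$ by (EB). Choose $\theta$ so that $1-4\theta\ge\gamma$.

Suppose that $vN_v=O(v^\beta)$ for some rational $\beta\in[0,1)$, and put $\beta'=(1+\beta)/2$. We claim that
$$vN_v=O(v^\gamma+v^{\beta'}).\tag{13}$$

Let $v>0$ be small, and let $v_k\le v$. Then $|x_k-\bar x|\le\sum_{\text{dyadic }t<2v}tN_t\le r$. Applying (3) and Cauchy–Schwarz at each dyadic level gives
$$\sum_{l\ge k}|e_{l+1}|\le\sum_{\text{dyadic }t<2v}t\sqrt{N_t}\le C'v^{\beta'}.$$
(If $v_l=0$, then $e_{l+1}=0$.) By (4), $|\bar x-z|\le|x_k-z|+C'v^{\beta'}$ for every $z\in Z$. As in [5], it follows that
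$$|x_k-\bar x|\le2\operatorname{dist}(x_k,Z)+C'v^{\beta'}\le2\phi(v)+C'v^{\beta'}.$$
So (8) holds for the definable family
$$K_v=\{x\in K:|x-\bar x|\le2\phi(v)+C'v^{\beta'}\}.$$
Proposition 8 and Lemma 6 now give (13).

By Part 1 we may start with $\beta=0$. Repeating (13) with $\beta=0,\frac12,\frac34,\dots$ gives $vN_v=O(v^\gamma)$ after finitely many steps.

If $v$ is dyadic and $v/2<v_k\le v$, then
$$k\le\sum_{\text{dyadic }t\ge v}N_t=O(v^{\gamma-1}).$$
Thus $v_k=O(k^{-1/(1-\gamma)})$. Summing the tail gives $|x_k-\bar x|=O(k^{-\gamma/(1-\gamma)})$.

**Part 3.** On a compact semialgebraic neighbourhood of $(\bar x,0)$ in $G$, the continuous semialgebraic function $\operatorname{dist}(x,Z)$ vanishes wherever $|u|$ does. Łojasiewicz's inequality therefore gives (EB) for some $\gamma\in(0,1)$. Apply Part 2. ∎

## 7. Proof of Corollary 2

In each case we exhibit a bounded proximal sequence, possibly after dropping the first terms. Subdifferentials of definable convex functions, and closures of definable sets, are definable.

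**(a)** Let $T$ be $\alpha$-averaged. Take $A=I-T$, $u_k=x_k-x_{k+1}$, $e_0=0$ and $e_{k+1}=u_{k+1}-u_k$. Averagedness, applied to $x_k$ and $x_{k+1}$, gives
$$|u_{k+1}|^2+\tfrac{1-\alpha}\alpha|e_{k+1}|^2\le|u_k|^2.$$
Summing gives (1). The orbit is bounded because $T$ is nonexpansive and has a fixed point.

**(b)** The energy computation follows the approach of [7, 14]. Rescale so that $\eta=1$, and let $A=F+\partial g$. Put
$$p_k=x_k-y_k,\qquad d_k=y_k-x_{k+1},\qquad e_{k+1}=F(x_{k+1})-F(y_k),\qquad u_{k+1}=p_k+d_k+e_{k+1}.$$
Then $u_{k+1}\in A(x_{k+1})$, $p_k-h_k\in\partial g(y_k)$ and $|e_{k+1}|\le L|d_k|$.

Add the subgradient inequalities for $g$ around the cycle $x_k,y_k,x_{k+1}$, and use monotonicity of $F$ between $x_k$ and $x_{k+1}$. This gives
$$\langle u_k,p_k\rangle+\langle p_k+F(x_k)-h_k,d_k\rangle-\langle u_{k+1},p_k+d_k\rangle\ge0.$$
Completing squares,
$$|u_{k+1}|^2+|d_k|^2\le|u_k|^2+|e_{k+1}|^2+2\langle F(x_k)-h_k,d_k\rangle.$$

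For extragradient the last term vanishes, so $(1-L^2)|d_k|^2\le|u_k|^2-|u_{k+1}|^2$. For optimistic gradient it equals $2\langle e_k,d_k\rangle\le|e_k|^2/L+L|d_k|^2$, so
$$|u_{k+1}|^2+|e_{k+1}|^2/L+(1-2L-L^2)|d_k|^2\le|u_k|^2+|e_k|^2/L.$$
In both cases, summing gives (1).

For boundedness, let $z$ be a zero of $A$. The same argument on the cycle $x_{k+1},z,y_k$, with monotonicity of $F$ between $y_k$ and $z$, gives
$$|x_{k+1}-z|^2+|p_k|^2+|d_k|^2\le|x_k-z|^2+2\langle F(y_k)-h_k,d_k\rangle.$$
For extragradient the last term is at most $2L|p_k||d_k|$, so $|x_k-z|$ is nonincreasing. For optimistic gradient it is at most $|p_k|^2+(L^2+L)|d_k|^2+L|d_{k-1}|^2$, so $|x_k-z|^2+L|d_{k-1}|^2$ is nonincreasing.

**(c)** We use the classical reduction of ADMM to a proximal point method [12]. Rescale the constraint so that the penalty is $1$. Consider the triples $(y,z,\lambda)$ such that
$$-B_1^{\top}\hat\lambda\in\partial f(y),\qquad-B_2^{\top}\lambda\in\partial g(z),\qquad\text{where }\hat\lambda=\lambda+B_1y+B_2z-b.$$
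Let $G$ be the closure of the set of corresponding pairs $(\lambda+B_1y-b,\ \lambda-\hat\lambda)$. It is monotone, because differences of two such triples satisfy
$$\langle\Delta\lambda+B_1\Delta y,\ \Delta\lambda-\Delta\hat\lambda\rangle=-\langle\Delta\hat\lambda,B_1\Delta y\rangle-\langle\Delta\lambda,B_2\Delta z\rangle\ge0.$$

For the ADMM iterates $(y_k,z_k,\lambda_k)$, put $x_k=\lambda_k-B_2z_k$. For $k\ge1$, the triple $(y_{k+1},z_k,\lambda_k)$ shows that $(x_{k+1},x_k-x_{k+1})\in G$. So (1) holds with $e_k=0$. A KKT point gives a pair $(x,0)\in G$, so $(x_k)$ is bounded by (4).

Monotonicity of $\partial g$ gives
$$|\lambda_{k+1}-\lambda_k|^2+|B_2(z_{k+1}-z_k)|^2\le|x_{k+1}-x_k|^2.$$
At iterate $k+1$, the constraint violation is $|\lambda_{k+1}-\lambda_k|$. The stationarity residual in $y$ is at most $|B_1^\top B_2(z_{k+1}-z_k)|$, and the one in $z$ is zero. So the KKT residual is $O(|x_{k+1}-x_k|)$. ∎

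## 8. Proof of Theorem 3

**Part 1.** Take $A(x)=\operatorname{sign}(x)|x|^{1/\gamma}$ on $\mathbb R$. It is definable in the real exponential field, and it is semialgebraic for rational $\gamma$. A positive proximal point orbit satisfies $x_k=x_{k+1}+x_{k+1}^{1/\gamma}$ and tends to $0$. Hence
$$x_{k+1}^{1-1/\gamma}-x_k^{1-1/\gamma}\to1/\gamma-1.$$
So $x_k\asymp k^{-\gamma/(1-\gamma)}$ and $u_k\asymp k^{-1/(1-\gamma)}$.

**Construction for Parts 2 and 3.** Let $p$ be a compactly supported $C^2$ function with $p(t)=t$ on $[-1,1]$. Define $\psi$ by $\psi''=\|p\|_\infty|p''|$ and $\psi(0)=\psi'(0)=0$. The function
$$f_0(s,t)=st-p(s)p(t)+\psi(s)-\psi(t)$$
is convex in $s$ and concave in $t$. It has bounded Hessian and vanishes on $[-1,1]^2$. Its saddle operator differs from the rotation $J(s,t)=(t,-s)$ by at most a constant $H$ in norm.

Let $1\ge\omega_1>\omega_2>\dots\to0$, to be chosen below. Put $r_0=1$ and $r_j=\omega_jr_{j-1}/(j+1)$, and define
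$$f(z)=\sum_{j\ge1}(\omega_j-\omega_{j+1})\,r_j^2f_0(z/r_j).$$
Its saddle operator $A$ is monotone and $L$-Lipschitz for some $L$, and $A(0)=0$. On $|z|\le r_{j-1}$ the terms of index less than $j$ vanish. Therefore
$$|Az-\omega_jJz|\le H\omega_jr_j\qquad(|z|\le r_{j-1}).\tag{14}$$
The zero set of $A$ is convex, and by (14) it misses the circle $|z|=r_{j-1}$ for all large $j$. So it equals $\{0\}$.

Take a nonzero orbit $z_k=z_{k+1}+Az_{k+1}$. It tends to $0$, and both $|z_k|$ and $|Az_k|$ are nonincreasing. For large $j$, let $k_j$ be the first index with $|z_k|\le r_{j-1}$. Then $|z_{k_j}|\ge r_{j-1}/(1+L)$. For $k\ge k_j$, (14) gives
$$|z_k|\le(1+\omega_j^2)^{1/2}|z_{k+1}|+H\omega_jr_j.$$
Iterating this $m_j=\lfloor\omega_j^{-2}\rfloor$ times gives $|z_{k_j}|\le2|z_{k_j+m_j}|+2Hr_{j-1}/(j+1)$. By (14) and the monotonicity of the two sequences, there is $c>0$ such that, for large $j$,
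$$|z_{m_j}|\ge c\,r_{j-1},\qquad|Az_{m_j}|\ge c\,r_{j-1}/\sqrt{m_j}.\tag{15}$$

**Part 2.** Once $r_{j-1}$ is known, choose $\omega_j$ so small that $\delta_{m_j}\le r_{j-1}/j$. Then (15) gives the claim. For $\delta_k=k^{-1/2}$, the step lengths $|Az_k|$ are nonincreasing but not $o(1/k)$, so their sum diverges.

**Part 3.** Choose $\omega_j=r_{j-1}^{(1-\gamma)/\gamma}$. Then $r_{j-1}\asymp m_j^{-\gamma/(2(1-\gamma))}$, and (15) gives the lower bound. It remains to check (EB). Let $j$ be large and $r_j<|z|\le r_{j-1}$.

If $|z|\ge2Hr_j$, then (14) gives $|Az|\ge\omega_j|z|/2\ge|z|^{1/\gamma}/2$.

If $|z|<2Hr_j$, choose $w$ with $Jw=r_jz/|z|$. Monotonicity gives $\langle Az,z-w\rangle\ge\langle Aw,z-w\rangle$, and $|z-w|\le2|z|$. Applying (14) to $w$ with index $j+1$ yields
$$|Az|\ge\omega_{j+1}(r_j/2-Hr_{j+1})\ge r_j^{1/\gamma}/4\ge\tfrac14\big(|z|/(2H)\big)^{1/\gamma}.$$
So (EB) holds. ∎

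**Remark.** These slow orbits are also Douglas–Rachford orbits for a convex minimization problem. Let $h(s,u)=\sup_t\{f(s,t)+ut\}$. If $A(s,t)=(a,u)$, then $(a,t)\in\partial h(s,u)$, so $\operatorname{prox}_h(s+a,t+u)=(s,u)$. With $V=\mathbb R\times\{0\}$, it follows that
$$(I+A)^{-1}=\tfrac12\big(I+(2P_V-I)(2\operatorname{prox}_h-I)\big).$$
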